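\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}\newcommand{\R}{\mathbb R}
\newcommand{\free}[1]{\langle\mathsf{#1}\rangle}
\newcommand{\Cat}{\mathbf{Cat}}\newcommand{\op}{\mathrm{op}}
\newcommand{\Adj}{\mathrm{Adj}}\newcommand{\Amb}{\mathrm{Amb}}
\newcommand{\Mnd}{\mathrm{Mnd}}\newcommand{\Cnt}{\mathrm{Cnt}}
\newcommand{\Nec}{\mathrm{Nec}}\newcommand{\Win}{\mathrm{Win}}
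\newcommand{\Lev}{\mathrm{Lev}}\newcommand{\Surf}{\mathrm{Surf}}
\newcommand{\Circ}{\mathrm{Circ}}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\inte}{int}\DeclareMathOperator*{\colim}{colim}

\title[Coherence for Frobenius pseudomonoids in all dimensions]
{Coherence for Frobenius pseudomonoids in all dimensions and the geometry of planar surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the free monoidal $\infty$-category on a Frobenius algebra is the $\infty$-category of surfaces embedded in a square, and that it coincides with the monoidal bicategory presented by a Frobenius pseudomonoid. The pentagon, unit and swallowtail equations therefore account for coherence in every dimension. As a consequence we obtain a form of the Dunn--Vicary coherence theorem with no hypothesis on the diagrams: two parallel 2-morphisms are equal exactly when a certain braid is trivial, and this can be decided in polynomial time.
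\end{abstract}
\maketitle

\section{Introduction}

A Frobenius pseudomonoid is a Frobenius algebra whose laws hold up to specified invertible 2-morphisms \cite{Street}. These structures underlie $*$-autonomous categories and planar open field theories \cite{Lauda05}. Dunn and Vicary \cite{DV} proved that two parallel 2-morphisms built from a Frobenius pseudomonoid agree whenever their source is connected and acyclic and has nonempty boundary. Their theorem says nothing about other diagrams, and nothing about the coherence data above dimension two that are needed in a monoidal $\infty$-category. Our main result treats all diagrams and all dimensions at once. In the second part of the paper we return to bicategories and extract an explicit test for equality.

\subsection{Coherence in all dimensions}

We begin with the presentation of \cite{DV}. Monoidal bicategories are taken in semistrict form, as Gray monoids, and diagrams are read upwards.

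\begin{definition}
The presentation $\mathsf P$ has an object $A$, 1-morphisms $m\colon A\otimes A\to A$ and $u\colon 1\to A$, and an invertible associator and unitors, subject to the pentagon and unit equations. The presentation $\mathsf F$ adds the following, where $\cap=f\circ m$:
\begin{itemize}
\item 1-morphisms $f\colon A\to1$ and $\cup\colon 1\to A\otimes A$;
\item invertible 2-morphisms $\mu\colon(\cap\otimes A)(A\otimes\cup)\Rightarrow 1_A$ and $\nu\colon(A\otimes\cap)(\cup\otimes A)\Rightarrow1_A$;
\item the two swallowtail equations: up to an interchanger, $\mu$ and $\nu$ induce the same 2-morphism $(A\otimes\cap\otimes A)(\cup\otimes\cup)\Rightarrow\cup$, and the same 2-morphism $(\cap\otimes\cap)(A\otimes\cup\otimes A)\Rightarrow\cap$.
\end{itemize}
We write $\free P$ and $\free F$ for the Gray monoids they present.
\end{definition}

\begin{definition}[{\cite[\S4.6.5]{HA}}]
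A \emph{Frobenius algebra} in a monoidal $\infty$-category $\cC$ is an $E_1$-algebra $A$ with a morphism $f\colon A\to 1$, such that $f\circ m$ is the evaluation of a duality in the homotopy category. These form a space $\Frob(\cC)$.
\end{definition}

Let $\Surf(p,q)$ be the space of compact smooth surfaces $W\subset(0,1)\times[0,1]$ that consist of $p$ standard vertical strips near the bottom edge and $q$ near the top edge. We colour $W$ black and its complement white. The arcs and circles separating the two colours form the \emph{outline} of $W$. Stacking and juxtaposition make the spaces $\Surf(p,q)$ the mapping spaces of a monoidal $\infty$-category $\cT$ (Definition~\ref{def:T}), in which a single strip is a Frobenius algebra.

\begin{main}[Coherence for Frobenius algebras]\label{A}
For every monoidal $\infty$-category $\cC$, evaluation at the strip is an equivalence
\[
\Map^\otimes(\cT,\cC)\longrightarrow\Frob(\cC).
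\]
\end{main}

Thus $\Surf(p,q)$ is the space of all natural operations $A^{\otimes p}\to A^{\otimes q}$ on Frobenius algebras. The idea of the proof is to trade the algebra for an ambidextrous adjunction, whose cells turn out to be thin horizontal slices of outlines. We then show that cutting a surface into thin slices is a contractible choice.

A string diagram $X$ in $\free F$ can be thickened to a surface $|X|$.

\begin{main}[Coherence for Frobenius pseudomonoids]\label{B}
Thickening is an equivalence $\free F\simeq\cT$. Hence the bicategory $\free F$ is itself the free monoidal $\infty$-category on a Frobenius algebra.
\end{main}

One would expect $\free F$ to be only a truncation of that $\infty$-category. The theorem says that no further homotopy appears in any dimension.

\subsection{Braids and equality of 2-morphisms}

A \emph{bubble} of a string diagram is either a component that is a tree with no boundary wire, or a face that is enclosed by the diagram and has nothing inside it. After thickening, the bubbles are the discs bounded by the innermost circles of the outline. An automorphism of $X$ moves the bubbles around, and so determines a braid.

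\begin{main}\label{C}
Let $X$ be any 1-morphism of $\free F$.
\begin{enumerate}
\item Two 2-morphisms $P,Q\colon X\to Y$ are equal if and only if the braid of $Q^{-1}P$ is trivial.
\item $\Aut(X)$ is the iterated semidirect product of braid groups $G(|X|)$ of Definition~\ref{def:G}.
\item All parallel 2-morphisms with source $X$ are equal if and only if every component of the diagram, and every component of its complement in the square, has first Betti number at most one. Otherwise $\Aut(X)$ is infinite.
\item Equality of 2-morphisms in $\free F$ is decidable in polynomial time.
\end{enumerate}
\end{main}

The theorem of \cite{DV} is the case of a connected diagram without bubbles. We do not use it in our proofs. We do not treat the extension of $\mathsf F$ by adjoints considered in \cite{DV}, or braided ambient categories.

\subsection{Related work}

Lauda \cite{Lauda05}, building on Kerler and Lyubashenko \cite{KL}, identified the free monoidal bicategory on a Frobenius pseudomonoid with a bicategory of thick tangles. The topological description of equality in $\free F$ is therefore due to him, and Theorem~\ref{C} is an explicit and effective form of it, proved independently. The universal property among monoidal $\infty$-categories in Theorems~\ref{A} and~\ref{B} is, to our knowledge, new. The groups in Theorem~\ref{C} were found by Curry, Gelnett and Zaremsky \cite{CGZ} as fundamental groups of spaces of circles; see also \cite{Gelnett}.

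On the combinatorial side, Forest and Mimram \cite{FM} use rewriting to prove coherence for connected diagrams of a self-duality. Demirdilek, Reiher and Schweigert \cite{DRS} prove coherence for linearly distributive categories without units. In the symmetric monoidal setting, open field theories are studied by M\"uller and Woike \cite{MW} for bicategories and by Barkan, Steinebrunner and Zhang \cite{BSZ} for $\infty$-categories. Those works concern cyclic traces and abstract surfaces. Here there is no symmetry, and the surfaces are embedded.

The closest work in method is the proof of the one-dimensional tangle hypothesis by Ayala and Francis \cite{AF}. From it we take the plan of forming a colimit levelwise and then imposing the Segal condition, with the help of posets of intervals. Their framed planar tangles have no closed components and form an ordinary category. In our setting closed components are the source of all the homotopy. The passage between Frobenius algebras and ambidextrous adjunctions goes back to Street \cite{Street} and Lauda \cite{Lauda06}.

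\section{Coherence for Frobenius algebras}

\subsection{Overview}

In this section we prove Theorem~\ref{A}. We first show that the free Frobenius algebra is the monad of the free ambidextrous adjunction, and describe the latter by an explicit simplicial monoid $\cS$. We then identify $\cS$ with a space of elementary surfaces, and show that these generate $\cT$ freely.

We model $(\infty,2)$-categories by categories enriched in Joyal's model structure \cite{HTT,Haugseng}. The delooping $B$ identifies monoidal $\infty$-categories with connected pointed $(\infty,2)$-categories \cite{GH}. We write $\mathrm c(X)$ for the $\infty$-category generated by a simplicial space $X$. The functor $\mathrm c$ preserves finite products and does not change the mapping spaces of a Segal space. On simplicial sets it agrees with Joyal's model \cite{JT}. Thus a bisimplicial space satisfying $X_{k,n}\simeq X_{1,n}^k$ presents a monoidal $\infty$-category.

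\subsection{Definitions}

We rely on three results from the literature.

\begin{fact}[{\cite[Theorem A.3.1]{HA}}]\label{cover}
Let $i\mapsto O_i$ be an order-preserving map from a poset $I$ to the open subsets of a space $Z$. If $\{i:z\in O_i\}$ is weakly contractible for every $z\in Z$, then $Z$ is the homotopy colimit of the $O_i$. In particular, $Z\simeq|I|$ if moreover each $O_i$ is weakly contractible.
\end{fact}

A \emph{necklace} \cite{DS} is a simplicial set $\Delta^{n_1}\vee\dots\vee\Delta^{n_r}$, in which the last vertex of each simplex is glued to the first vertex of the next. The gluing points are its \emph{joints}. Necklaces and endpoint-preserving maps form a category $\Nec$. A map from a necklace to a Segal space $Y$ extends essentially uniquely to the simplex on the same vertices. Evaluating on the longest edge gives its \emph{composite} in $Y_1$.

\begin{fact}[{\cite[Theorem A]{BS}}]\label{necklace}
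Let $X\to Y$ be a map from a simplicial space to a Segal space, with $X_0\simeq Y_0$. If composition $\colim_{N\in\Nec^\op}\Map(N,X)\to Y_1$ is an equivalence, then so is $\mathrm c(X)\to\mathrm c(Y)$.
\end{fact}

Let $\Adj$ be the free 2-category on an adjunction $L\dashv R$, with $L\colon a\to b$ and counit $\epsilon$. We regard it as a simplicial category by taking nerves. Its full subcategory on $a$ is $\Mnd=B\Delta_+$, where $\Delta_+$ is the free monoidal $\infty$-category on an algebra \cite[\S2.2.4]{HA}. Let $\Cnt$ be the $(\infty,2)$-category freely generated by $L$, $R$ and $\epsilon$.

Draw $n+1$ horizontal lines, and the graph of a function that is transverse to them and begins and ends outside the strip they span. The sequence of lines crossed, read from left to right, is a \emph{squiggle}. It factors uniquely into \emph{atoms}, one for each component of the graph in the strip. The two atoms that cross every line exactly once are called \emph{straight}.

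\begin{fact}[{\cite[\S\S3.1, 3.3 and Theorem 4.4.11]{RV}}]\label{RV}\leavevmode
\begin{enumerate}
\item For any $(\infty,2)$-category $\cK$, restriction $\Map(\Adj,\cK)\to\Map(\Cnt,\cK)$ is the inclusion of those components on which $\epsilon$ is the counit of an adjunction in the homotopy 2-category.
\item The $n$-simplices of the homs of $\Adj$ are the squiggles on $n+1$ lines, with $b$ labelling the region above the graph and $a$ the region below. Faces and degeneracies delete and double lines, and composition is concatenation. The atoms make $\Adj$ a simplicial computad, and the straight atoms are the degeneracies of $L$ and $R$.
\end{enumerate}
\end{fact}

We now construct $\cT$. As is usual for bordism categories, we record cutting lines. Surfaces are given by defining functions.

\begin{definition}\label{def:T}
Let $\cT_{k,n}$ be the space of triples $(s,t,\phi)$, with real numbers $s_0\le\dots\le s_k$ and $t_0\le\dots\le t_n$ and a function $\phi\in C^\infty(\R^2)$, such that the following hold on the rectangle $[s_0,s_k]\times[t_0,t_n]$:
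\begin{itemize}
\item $\phi$ and $d\phi$ have no common zero;
\item $\phi<0$ on each line $x=s_i$;
\item $\phi$ and $\partial_x\phi$ have no common zero on any line $y=t_j$.
\end{itemize}
The surface of the triple is the part of the rectangle where $\phi\geq0$, and its outline is the part where $\phi=0$. Deleting and repeating coordinates makes $\cT_{\bullet,\bullet}$ a bisimplicial space.
\end{definition}

\begin{lemma}\label{segal}
The space $\cT_{\bullet,\bullet}$ presents a monoidal $\infty$-category $\cT$, with objects $p\in\mathbb N$ and mapping spaces $\Surf(p,q)$. The simplicial space $\cT_{1,\bullet}$ is a Segal space.
\end{lemma}
\begin{proof}
We make three reductions that do not change weak homotopy types. First, the conditions are open, so replacing $s_i,t_j$ by $s_i+i\varepsilon,t_j+j\varepsilon$ pushes any compact family to one with distinct coordinates. Second, diffeomorphisms of the two axes make the resulting space a bundle over the convex set of such coordinates, so we may fix $s$ and $t$. Third, by isotopy extension the map sending $\phi$ to its surface is a bundle with convex fibres, so we may work with surfaces.

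The space of finite unions of intervals on a line has contractible components, indexed by the number of intervals. By isotopy extension we may therefore require the surface to consist of standard strips near each line $y=t_j$. This gives
\[
\cT_{k,n}\simeq\Bigl(\coprod_{p_0,\dots,p_n}\ \prod_{j=1}^n\Surf(p_{j-1},p_j)\Bigr)^k ,
\]
and the Segal maps in both directions become the evident projections.
\end{proof}

\subsection{Ambidextrous adjunctions}

For an $(\infty,2)$-category $\cK$, let $\Mod(\cK)$ be the $\infty$-category of \emph{modules}, meaning functors from $\cK$ to the $(\infty,2)$-category $\Cat$ of $\infty$-categories. The construction $\Mod$ sends colimits to limits. A 2-cell $e$ of $\cK$ having the shape of a counit determines a functor $\Cnt\to\cK$, and we put $\cK[e]=\cK\sqcup_{\Cnt}\Adj$.

\begin{lemma}\label{property}
Restriction identifies $\Mod(\cK[e])$ with the full subcategory of $\Mod(\cK)$ on the modules that send $e$ to a counit.
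\end{lemma}
\begin{proof}
Apply Fact~\ref{RV}(1) to the targets $\Cat$ and $\Fun([1],\Cat)$. It remains to see that a 2-cell $e\colon LR\Rightarrow1$ in $\Fun([1],\Cat)$ is a counit if it is one at both vertices. Being a counit means that the induced map $\Map(Y,RZ)\to\Map(LY,Z)$ is an equivalence for all 1-cells $Y,Z$ of suitable type. Since homs in $\Fun([1],\Cat)$ are pullbacks of homs in $\Cat$, this map is a pullback of three maps of the same kind in $\Cat$, each of which is an equivalence.
\end{proof}

Write $A=RL$ and $m=R\epsilon L$. Let $\Mnd^f$ and $\Adj^f$ be obtained from $\Mnd$ and $\Adj$ by freely adjoining a 2-cell $f\colon A\Rightarrow1_a$. Define a monoidal $\infty$-category $\cF$ and an $(\infty,2)$-category $\Amb$ by
\[
B\cF=\Mnd^f[f\circ m],\qquad \Amb=\Adj^f[f].
\]
By Fact~\ref{RV}(1), $\cF$ is the free monoidal $\infty$-category on a Frobenius algebra. In $\Amb$ we have $L\dashv R\dashv L$, and $f\circ m$ is the counit of the composite adjunction $A\dashv A$. So there is a functor $i\colon B\cF\to\Amb$ under $\Mnd^f$.

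\begin{proposition}\label{kleisli}
The monoidal functor $i\colon\cF\to\Amb(a,a)$ is an equivalence.
\end{proposition}
\begin{proof}
The inclusion $j\colon\Mnd\to\Adj$ is fully faithful. Hence restriction of modules along $j$ has a fully faithful left adjoint $j_!$, given by enriched left Kan extension.

In the module $j_!M$, the functor $L$ is essentially surjective. To see this, consider the submodule consisting of $M$ at $a$ and the essential image of $L$ at $b$. Its inclusion into $j_!M$ is objectwise fully faithful, and has a section by adjunction. It is therefore an equivalence.

Now $\Mod(\Adj^f)=\Mod(\Adj)\times_{\Mod(\Mnd)}\Mod(\Mnd^f)$. So the projection to $\Mod(\Mnd^f)$ also has a fully faithful left adjoint, which applies $j_!$ and keeps $f$.

For an $\Adj^f$-module $M$, objects $x,y\in M(a)$ and $z\in M(b)$, let
\[
\theta_{z,y}\colon\Map(z,Ly)\to\Map(Rz,y),\qquad g\mapsto f_y\circ Rg .
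\]
The cell $f$ is a counit exactly when every $\theta_{z,y}$ is an equivalence. Under the equivalence $\Map(x,Ay)\simeq\Map(Lx,Ly)$, the map $\theta_{Lx,y}$ becomes $g\mapsto(f\circ m)_y\circ Ag$. So $f\circ m$ is a counit exactly when every $\theta_{Lx,y}$ is an equivalence. When $L$ is essentially surjective, these two conditions agree.

By Lemma~\ref{property}, our left adjoint therefore restricts to a fully faithful left adjoint of $i^*\colon\Mod(\Amb)\to\Mod(B\cF)$. By the Yoneda lemma it sends the representable module $\cF$ to $\Amb(a,-)$, and the unit at $\cF$ is $i\colon\cF\to\Amb(a,a)$. The unit of an adjunction with fully faithful left adjoint is invertible.
\end{proof}

\begin{lemma}\label{words}
The monoidal $\infty$-category $\Amb(a,a)$ is presented by the following simplicial monoid $\cS$. Take an alphabet consisting of one straight letter and all non-straight atoms on $n+1$ lines. Then $\cS_n$ is the set of words in which an even number of letters join the bottom line to the top line.
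\end{lemma}
\begin{proof}
By construction, $\Amb$ is the pushout of two copies of $\Adj$, for $L\dashv R$ and for $R\dashv L$, over the free category on $L$ and $R$. Both inclusions are relative simplicial computads, hence cofibrations between cofibrant objects. So the pushout may be formed strictly. In each simplicial degree it is the free category on the union of the two sets of atoms.

Colour $a$ white and $b$ black. One copy colours the region above the graph black, the other colours it white, and only the straight atoms are shared. So for each colour on the left, there is one straight atom and one copy of each non-straight atom. The colour changes exactly across the atoms that join bottom to top.
\end{proof}

\subsection{Elementary slabs}

A point of an outline is \emph{critical} if the tangent there is horizontal. A \emph{slab} is the part of an outline between two heights at which there are no critical points.

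\begin{definition}
A component of an outline is an \emph{isolated graph} if it is the graph of a smooth function of $x$, and its projection to the $x$-axis misses the projections of all other components. An outline is \emph{elementary} if every component with a critical point is an isolated graph.
\end{definition}

This condition is open, passes to slabs, and holds when there are no critical points. It defines an open bisimplicial subspace $\cE_{\bullet,\bullet}\subset\cT_{\bullet,\bullet}$.

The components of an elementary outline are linearly ordered from left to right. To a component without critical points assign the straight letter. To any other component assign the atom it traces on the lines $y=t_j$, which may also be straight. The resulting word is the \emph{type} of the outline. It is locally constant, and it is compatible with juxtaposition and with deleting and doubling lines. So types give a bisimplicial map $\cE_{k,n}\to\cS_n^k$.

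\begin{lemma}\label{thin}
For every outline in the unit square there is $\delta>0$ such that all its slabs of height less than $\delta$ are elementary.
\end{lemma}
\begin{proof}
By compactness it suffices to treat slabs contained in a small neighbourhood of a fixed height $t$. Let $\Sigma$ be the set of $x$ with $\phi(x,t)=\partial_y\phi(x,t)=0$. At such a point $\partial_x\phi\ne0$, so $\Sigma$ is discrete and hence finite. Surround its points by disjoint closed intervals $I$ on which $\partial_x\phi(-,t)\neq0$, and at whose ends $\phi(-,t)\ne0$.

For small $\eta$, these inequalities persist at all heights in $[t-\eta,t+\eta]$. By compactness we may also assume that for each $x$ outside the intervals, one of $\phi$ and $\partial_y\phi$ has no zero on $\{x\}\times[t-\eta,t+\eta]$. In a slab within this range, a component lying over some $I$ has no critical point. The other components lie outside the intervals, and together they meet each vertical line at most once, transversally. So they are isolated graphs.
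\end{proof}

\begin{lemma}\label{types}
Let $c<d$, and let $T\subset[c,d]$ be a union of $n+1$ disjoint closed intervals, possibly points, containing $c$ and $d$. Consider the elementary outlines in $[0,1]\times[c,d]$ with no critical point at a height in $T$. Taking the type with respect to one line in each component of $T$ is a weak equivalence from this space to $\cS_n$.
\end{lemma}
\begin{proof}
The type does not depend on the chosen lines. Fix a word in $\cS_n$, and let $Z$ be the space of outlines of that type. A component of straight type satisfies at least one of three open conditions:
\begin{itemize}
\item[$(0)$] it has no critical point;
\item[$(+)$] it is an isolated graph running from lower left to upper right;
\item[$(-)$] it is an isolated graph running from upper left to lower right.
\end{itemize}
The last two exclude each other. So the possible sets of conditions form the contractible poset
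\[
\{+\}\subset\{+,0\}\supset\{0\}\subset\{0,-\}\supset\{-\}.
\]
A \emph{labelling} $\sigma$ assigns one of these sets to each straight letter of the word. Let $Z_\sigma\subset Z$ be the open set where at least the conditions in $\sigma$ hold. The poset of labellings is contractible, and among the labellings satisfied by a given outline there is a largest. By Fact~\ref{cover}, it suffices to show that each $Z_\sigma$ is contractible.

Call a component \emph{horizontal} if it is non-straight or its label contains $+$ or $-$. Record the abscissae at which the horizontal components meet the heights that are endpoints of components of $T$. The word and $\sigma$ determine the order of these meetings, so the abscissae form a strictly increasing sequence of fixed length in $(0,1)$. Diffeomorphisms of the $x$-axis preserve $Z_\sigma$, and make it a bundle over the convex set of such sequences.

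In a fibre, each horizontal component is the graph of a function $g$ on a fixed interval, subject to the following conditions.
\begin{itemize}
\item At each recorded abscissa, the value of $g$ and the sign of $g'$ are prescribed.
\item Between consecutive abscissae, either $g$ stays in a prescribed component of $[c,d]\setminus T$, or it crosses a component of $T$ with $g'$ of prescribed sign.
\item If the label contains $0$, then $g'$ has a prescribed sign everywhere.
\end{itemize}
The remaining components are graphs $x=h(y)$, in a prescribed order, each confined to a prescribed gap between the fixed intervals. All these conditions are convex, and can be satisfied. So the fibre is contractible.
\end{proof}

\begin{proposition}\label{ES}
The type map $\cE_{k,n}\to\cS_n^k$ is a weak equivalence for all $k,n$.
\end{proposition}
\begin{proof}
For $n=0$ this is part of Lemma~\ref{segal}. Otherwise make the three reductions in the proof of that lemma, which respect elementary outlines and their types. Then apply Lemma~\ref{types} in each column, with $T=\{t_0,\dots,t_n\}$.
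\end{proof}

\subsection{Windows}

We now organize the ways of cutting a surface into elementary slabs.

\begin{definition}
A \emph{window system} is a pair $U\subset V$ of subsets of $(0,1)$, where $U$ is a finite union of open intervals and $V$ is a finite union of nondegenerate closed intervals. These form a poset $\Win$, with $(U',V')\le(U,V)$ when $U'\subset U$ and $V\subset V'$.
\end{definition}

We always write $T=[0,1]\setminus U$. Let $N(U,V)$ be the necklace with vertex set $\pi_0T$ in which, for each component of $V$, the components of $T$ that meet it span a simplex. If $(U',V')\le(U,V)$, then the inclusion $T\subset T'$ induces a map $N(U,V)\to N(U',V')$. This defines a functor $N\colon\Win\to\Nec^\op$.

\begin{lemma}\label{shrink}
Let $K\subset(0,1)$ be compact. Let $\cV$ be a nonempty family of sets $V$ as above with $K\subset\inte V$, closed under passing to smaller sets of this kind. Then $\{(U,V)\in\Win:K\subset U,\ V\in\cV\}$ is weakly contractible.
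\end{lemma}
\begin{proof}
Project to $\cV$. For $V_0\in\cV$, the subposet on which $V\subset V_0$ is contracted by the inequalities $(U,V)\ge(U,V_0)\le(\inte V_0,V_0)$. By Quillen's Theorem A, the projection is a weak equivalence. Finally, any $V_1,V_2\in\cV$ have a lower bound in $\cV$, namely the closure of $\inte V_1\cap\inte V_2$. So $\cV$ is weakly contractible.
\end{proof}

\begin{lemma}\label{cofinal}
The functor $N\colon\Win\to\Nec^\op$ is cofinal.
\end{lemma}
\begin{proof}
Let $M$ be a necklace with vertices $0,\dots,r$ and set of joints $J\subset\{1,\dots,r-1\}$. We must show that the poset of triples $(U,V,g)$, with $g\colon N(U,V)\to M$, is weakly contractible. Such a $g$ is an order-preserving, endpoint-preserving map $\pi_0T\to[r]$ for which no component $[c,d]$ of $V$ has $g(c)<i<g(d)$ with $i\in J$.

Let $Z$ be the convex set of sequences $0<x_1\le\dots\le x_r<1$ with $x_i<x_{i+1}$ for $i\in J$. Let $Z(U,V,g)$ consist of those $x$ such that all $x_i$ lie in $U$, and $g(t)=\#\{i:x_i<t\}$ for $t\in T$. This requires each $x_i$ to lie in one specified component of $U$. So $Z(U,V,g)$ is open, convex and nonempty, and it grows with the triple.

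Fix $x\in Z$. A triple with $x\in Z(U,V,g)$ is determined by $(U,V)$. The conditions on this pair are that $U$ contain every $x_i$, and that no component of $V$ contain both $x_i$ and $x_{i+1}$ for $i\in J$. These pairs form a weakly contractible poset by Lemma~\ref{shrink}. By Fact~\ref{cover}, the poset of all triples is weakly equivalent to $Z$.
\end{proof}

Let $\cW$ be the space of $\phi$ such that $((0,1),(0,1),\phi)\in\cT_{1,1}$. The inclusion $\cW\to\cT_{1,1}$ is a weak equivalence, as in Lemma~\ref{segal}. Let $K(\phi)\subset(0,1)$ be the compact set of heights of critical points. Let $\cW(U,V)\subset\cW$ be the open set on which $K(\phi)\subset U$ and the slab over each component of $V$ is elementary. It grows with $(U,V)$.

\begin{lemma}\label{hocolim}
The space $\cW$ is the homotopy colimit of the $\cW(U,V)$.
\end{lemma}
\begin{proof}
Fix $\phi$. Let $\cV$ be the family of $V$ with $K(\phi)\subset\inte V$, over whose components the slabs are elementary. It is closed under shrinking. It is nonempty by Lemma~\ref{thin}, since $K(\phi)$ is nowhere dense by Sard's theorem. Now apply Lemma~\ref{shrink} and Fact~\ref{cover}.
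\end{proof}

\begin{lemma}\label{local}
Taking the types of the slabs over $V$ is a weak equivalence $\cW(U,V)\to\Hom(N(U,V),\cS)$.
\end{lemma}
\begin{proof}
As before we may replace functions by outlines. Restrict an outline to the slabs over the components of $V$. This maps to the space of tuples of outlines as in Lemma~\ref{types}, whose numbers of endpoints agree across each gap of $V$. The map is a fibration by isotopy extension, using diffeomorphisms that preserve heights over the gaps.

There are no critical points over a gap. So a point of a fibre consists, for each gap, of an ordered family of graphs $x=h(y)$ with prescribed jets at the ends that lie in $V$. The fibres are thus convex and nonempty, and the result follows from Lemma~\ref{types}. If $V$ is empty, the same description shows that $\cW(U,V)$ has contractible components indexed by $\cS_0$.
\end{proof}

\subsection{Coherence}

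\begin{proposition}\label{generate}
The inclusion $\cE_{1,\bullet}\subset\cT_{1,\bullet}$ induces an equivalence of $\infty$-categories.
\end{proposition}
\begin{proof}
Drop the first index. We have $\cE_0=\cT_0$, so by Fact~\ref{necklace} it suffices to show that composition $\colim_{N}\Map(N,\cE)\to\cT_1$ is an equivalence.

For a window system, let $\Lev(U,V)$ be the simplicial space of chains $t_0\le\dots\le t_n$ in $T$ that lie either in one component of $V$ or in one component of $T$. It is contravariant in $(U,V)$. The projection $\Lev(U,V)\to N(U,V)$ is natural, and is a levelwise equivalence because its fibres are convex and nonempty.

If $\phi\in\cW(U,V)$, the slab spanned by such a chain is elementary. Indeed, it either lies in an elementary slab or has no critical points. So the formula $(\phi,t)\mapsto((0,1),t,\phi)$ defines a natural map
\[
\theta\colon\cW(U,V)\longrightarrow\Map(\Lev(U,V),\cE)\simeq\Map(N(U,V),\cE).
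\]
Following $\theta$ by the equivalence of Proposition~\ref{ES} gives the map of Lemma~\ref{local}. Hence $\theta$ is an equivalence. Now consider
\[
\colim_{\Win}\cW(U,V)\xrightarrow{\ \theta\ }\colim_{\Win}\Map(N(U,V),\cE)\longrightarrow\colim_{N\in\Nec^\op}\Map(N,\cE)\longrightarrow\cT_1 .
\]
The second map is an equivalence by Lemma~\ref{cofinal}. It remains to show that the whole composite is an equivalence.

The formula for $\theta$ makes sense for \emph{all} chains in $T$, if we allow values in $\cT$. The simplicial space of all chains is naturally equivalent to the simplex on $\pi_0T$, and its edge $(0,1)$ lies over the longest edge of that simplex. This extension therefore computes the composite of $\theta(\phi)$, naturally in $(U,V)$, and the result is $((0,1),(0,1),\phi)$. So the displayed composite is induced by the inclusions $\cW(U,V)\subset\cW\subset\cT_1$. It is an equivalence by Lemma~\ref{hocolim}.
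\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Proposition~\ref{kleisli}, Lemma~\ref{words}, and Propositions~\ref{ES} and~\ref{generate} give monoidal equivalences
\[
\cF\simeq\Amb(a,a)\simeq\mathrm c(\cS)\simeq\mathrm c(\cE_{1,\bullet})\simeq\cT .
\]
They send $A$ to the strip, $u$ and $f$ to half-discs, and $m$ to a strip with a notch cut from below. The theorem is now the universal property of $\cF$.
\end{proof}

\section{Braids for Frobenius pseudomonoids}

\subsection{Overview}

In this section we compute the homotopy type of $\Surf(p,q)$, and find that it has no homotopy above degree one. This lets us compare $\cT$ with the presentation $\mathsf F$. Theorems~\ref{B} and~\ref{C} follow, and we finish with examples.

\subsection{Spaces of surfaces}

The arcs of the outline of $W$ cut the square into discs, which we call \emph{chambers}. The circles in a chamber $D$, ordered by nesting, form a rooted forest $\Phi_D$.

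\begin{definition}\label{def:G}
Let $\Phi$ be a rooted forest with $r$ trees, and let $\Phi_i$ be the forest left by deleting the root of the $i$th tree. Let $B_\Phi\le B_r$ consist of the braids that permute only isomorphic trees. Set $G(\emptyset)=1$ and
\[
G(\Phi)=\bigl(G(\Phi_1)\times\dots\times G(\Phi_r)\bigr)\rtimes B_\Phi ,
\]
where braids act by permuting the factors. Put $G(W)=\prod_DG(\Phi_D)$.
\end{definition}

Suppose that $W$ has $\ell$ innermost circles. Placing a marker inside each is a contractible choice. So a loop at $W$ determines a braid in $B_\ell$. The first assertion below is essentially that of \cite{CGZ,Gelnett}, and we include the short proof.

\begin{proposition}\label{homotopy}
The component of $W$ in $\Surf(p,q)$ is aspherical with fundamental group $G(W)$. The braid homomorphism $G(W)\to B_\ell$ is injective. Surfaces without circles that pair their endpoints in the same way form one contractible component.
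\end{proposition}
\begin{proof}
The group of diffeomorphisms of a disc fixing the boundary is contractible \cite{Smale}. It acts transitively on the arc systems with a given pairing of endpoints. The stabilizer is equivalent to a product of diffeomorphism groups of intervals and discs relative to their boundaries, so it is contractible too. This proves the last assertion.

Forgetting the circles is a bundle over the space of arc systems. Its fibre is a product, over the chambers, of copies of the space $\Circ$ of closed 1-manifolds in an open disc. Forgetting all but the outermost circles makes $\Circ$ a bundle over the space of unnested circles. By Smale's theorem again, we may restrict to round outermost circles. Once these are ordered, the bundle is trivialized by translating and scaling. Hence
\[
\Circ\simeq\coprod_{r\ge0}\mathrm{Conf}_r(\R^2)\times_{\Sigma_r}\Circ^r .
\]
Configuration spaces of the plane are aspherical. The first assertion follows by induction on the number of circles.

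Suppose that $g\in G(W)$ has trivial braid. Deleting the markers in other chambers reduces us to $g\in G(\Phi)$ for one forest. Every circle contains a marker, so $g$ preserves each outermost circle. Keeping one marker in each outermost circle shows that the image of $g$ in $B_\Phi$ is trivial. So $g\in\prod_iG(\Phi_i)$. Keeping only the markers in the $i$th outermost circle shows that the $i$th factor of $g$ has trivial braid. By induction $g=1$.
\end{proof}

\subsection{Interpreting the presentation}

Draw a 1-morphism $X$ of $\free F$ with one generator in each horizontal layer. To form $|X|$, replace the wires by strips, and $m,u,f,\cup$ by a notched strip, two half-discs and a bent strip.

A 2-morphism is a composite of \emph{steps}. Each step is a whiskered generator, an interchanger of two adjacent generators, or the inverse of one of these. It changes a band of at most three layers. By inspection, the old and new bands contain no circle and pair their endpoints in the same way. By Proposition~\ref{homotopy}, they are joined by an isotopy that is unique up to homotopy. This defines thickening on composites of steps.

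We use two further results.

\begin{fact}\label{gray}\leavevmode
\begin{enumerate}
\item Gray monoids form a model category whose weak equivalences are the biequivalences. Every object is fibrant, fibrations lift invertible 2-morphisms, and adjoining generators or equations is a cofibration. The Gray monoids with invertible 2-morphisms present exactly the monoidal $\infty$-categories whose mapping spaces are 1-types.
\item The canonical map $\free P\to\Delta_+$ is a biequivalence \cite{Lack00}.
\end{enumerate}
\end{fact}

Part (1) is the rectification theorem \cite[Theorem 4.1.8.4]{HA} applied to Lack's model structure on 2-categories \cite{Lack02}, in which the Gray tensor product is weakly equivalent to the cartesian product.

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\mathsf P_f$ be $\mathsf P$ with the generator $f$ added. By Fact~\ref{gray}, $\free{P_f}$ is cofibrant, and classifies algebras equipped with a morphism to the unit. The pair classified by the canonical map $\iota\colon\free{P_f}\to\free F$ is Frobenius, because of $\mu$ and $\nu$. By Theorem~\ref{A}, $\iota$ factors through $\cT$.

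The mapping spaces of $\cT$ are 1-types by Proposition~\ref{homotopy}. So this factorization can be represented by strict maps of Gray monoids
\[
\free{P_f}\xrightarrow{\ j\ }\cH\xrightarrow{\ \Psi\ }\free F,\qquad \Psi j=\iota ,
\]
where $\cH\simeq\cT$, the map $j$ classifies the strip, and $\Psi$ is a fibration. We shall extend $j$ to a section of $\Psi$.

In both $\cH$ and $\free F$, the morphism $\cap$ is the evaluation of a duality. So in both, the functor
\[
z\colon\Hom(1,A\otimes A)\to\Hom(A,A),\qquad z(Y)=(\cap\otimes A)(A\otimes Y)
\]
is an equivalence of groupoids. In $\cH$, choose $\cup_0$ and $\mu_0\colon z(\cup_0)\Rightarrow1_A$. There is a unique $\theta\colon\Psi\cup_0\Rightarrow\cup$ with $\mu\cdot z(\theta)=\Psi\mu_0$. Lift it to $\tilde\theta\colon\cup_0\Rightarrow\cup'$, and put $\mu'=\mu_0\cdot z(\tilde\theta)^{-1}$. Then $\Psi\cup'=\cup$ and $\Psi\mu'=\mu$.

Since $z$ is an equivalence, $\cup'$ is isomorphic to the bent strip. So there is a 2-morphism $\nu'\colon(A\otimes\cap)(\cup'\otimes A)\Rightarrow1_A$ in $\cH$. The swallowtail equations hold for $\mu'$ and $\nu'$, because $\cup'$ and $\cap$ have no circles and hence no nontrivial automorphisms.

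Both $\Psi\nu'$ and $\nu$ now satisfy the first swallowtail equation with $\mu$. They therefore have the same image under $Y\mapsto(Y\otimes A)\circ\cup$. This functor is an equivalence, so $\Psi\nu'=\nu$.

The data $\cup',\mu',\nu'$ extend $j$ to a strict map $\Theta\colon\free F\to\cH$ with $\Psi\Theta=\mathrm{id}$. Moreover $\Theta\Psi j=j$, so $\Theta\Psi$ fixes the universal Frobenius algebra. By Theorem~\ref{A} it is equivalent to the identity. Thus $\Theta$ is an equivalence.

Finally, $\Theta$ sends each generating 1-morphism to its thickening, and respects stacking and juxtaposition. So it sends each step to the unique class of isotopies of its band. Hence $\Theta$ is thickening.
\end{proof}

\subsection{Deciding equality}

\begin{proof}[Proof of Theorem~\ref{C}]
By Theorem~\ref{B} and Proposition~\ref{homotopy}, $\Aut(X)\cong G(|X|)$, and this group embeds in the braid group on the bubbles. Since $P=Q$ exactly when $Q^{-1}P$ is the identity, this proves (1) and (2).

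For (3), note that $B_\Phi$ has finite index in $B_r$, and so is infinite when $r\ge2$. Thus $G(|X|)$ is trivial if every chamber and every circle immediately surrounds at most one circle, and is infinite otherwise. The number of circles immediately surrounded is the first Betti number of the corresponding black or white region. These regions are homotopy equivalent to the components of the diagram and of its complement.

For (4), suppose that $P$ and $Q$ are given as lists of steps, with their diagrams written out. We compute the braid of $Q^{-1}P$. The outline cuts the horizontal lines between layers into intervals, which we call \emph{cells}. Two cells are \emph{adjacent} if they border the same region of one layer. Such regions are discs. A search in the adjacency graph finds the $\ell$ bubbles and the cells belonging to each.

Put a marker in one cell of each bubble. Order the markers by height, and from left to right at equal heights. Moving a marker to an adjacent cell takes it past fewer than $\ell$ others, on sides that can be read off from the diagram. So the move contributes a word of length less than $\ell$ in the Artin generators.

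No bubble lies inside the band changed by a step. Before each step we can therefore move every marker, within its bubble, out of the interior of the band. Each marker needs at most as many moves as there are cells, and the step itself then leaves the markers fixed. An empty band is treated as a layer of vertical wires; deleting such a layer costs at most one more move per marker. After the last step, move the markers within their bubbles to the cells marked at the start.

This computes a braid word for $Q^{-1}P$ in polynomial time. Triviality of a word in $B_\ell$ is decidable in time polynomial in $\ell$ and the length of the word \cite[Chapter 9]{Epstein}.
\end{proof}

\subsection{Examples}

\begin{example}[Handles]
Let $h=m\circ(m\otimes A)\circ(A\otimes\cup)\colon A\to A$. The surface $|h^g|$ is a strip with $g$ holes, so $\Aut(h^g)\cong B_g$. Coherence thus survives one cycle, but fails for two, where $\Aut(h\circ h)\cong\mathbb Z$. By Theorem~\ref{A}, the corresponding component of the space of natural operations $A\to A$ is the unordered configuration space of $g$ points in the plane.
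\end{example}

\begin{example}[Closed diagrams]
The disc $s=f\circ u$ and the annulus $\cap\circ\cup$ have no nontrivial automorphisms. So the boundary hypothesis of \cite{DV} is unnecessary. On the other hand $\Aut(s^g)\cong B_g$, so connectedness cannot simply be dropped, even for acyclic diagrams.
\end{example}

\begin{example}[Nesting]
Let $Y=\cap\circ(A\otimes s^2\otimes A)\circ\cup$, an annulus surrounding two discs. Then $\Aut(Y)\cong\mathbb Z$, and $\Aut(Y\circ Y)\cong\mathbb Z^2\rtimes B_2$. The latter embeds in $B_4$ as the braids that keep the four discs cabled in two pairs.
\end{example}

\end{document}
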